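\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[How badly can one lose at Monte Carlo?]{How badly can one lose at Monte Carlo? The limiting statistics of computable logistic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which long-term statistics occur for the logistic maps $f_a(x)=ax(1-x)$ with a computable parameter $a$. Among the maps with an absolutely continuous invariant probability measure, the Lyapunov exponents are exactly the upper computable numbers in $(0,\log 2]$, and the means are exactly the numbers in $(0,3/4)$ which are differences of upper computable numbers. In particular, the physical measure of a computable logistic map can have a density and still be non-computable. Such examples accumulate at every parameter for which all cycles are repelling. For general physical measures, we characterize both the possible means and the possible laws of itineraries.
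\end{abstract}

\maketitle

\section{Introduction}

A computer cannot follow an individual orbit of a chaotic map for long, so one computes averages instead. One picks a starting point at random, iterates, and records where the orbit spends its time. If the resulting distributions have the same limit for a set of starting points of positive Lebesgue measure, this limit is called a \emph{physical measure}. For the logistic maps
$$f_a(x)=ax(1-x),\qquad x\in[0,1],\quad a\in(0,4],$$
the classical chaotic case is the \emph{stochastic} one, in which the physical measure has a density. It is then ergodic and has a positive Lyapunov exponent. This is the setting in which one has the most reason to trust a Monte Carlo simulation.

Rojas and Yampolsky \cite{RY20} showed that the physical measure of $f_a$ need not be computable from $a$. In \cite{RY25} they made the parameter computable and the measure equivalent to the Halting Problem. In both papers the measure is purely atomic and is carried by repelling cycles, as in the examples of Hofbauer and Keller \cite{HK}. This leaves two questions. Is non-computability only a by-product of this pathology? And exactly how much of it can occur?

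We answer both. There are computable values of $a$ for which
\begin{enumerate}
\item almost every orbit is distributed according to an \emph{absolutely continuous} invariant measure;
\item this measure is not computable, and neither is its mean or its Lyapunov exponent.
\end{enumerate}
Moreover, we find all the means and all the exponents which occur at computable stochastic parameters. When absolute continuity is dropped, we find all the means and all the laws of itineraries. The set of means is then strictly larger: a density does restrict the complexity of the statistics, but it does not make them computable.

The proof has two parts. We first show that the Lyapunov exponent can be computed from above, uniformly over the family, and that it controls the motion of the measure. We then show that an arbitrarily small change of a postcritically finite chaotic map can move a prescribed fraction of the mass to a prescribed cycle, at the cost of the same fraction of the exponent. The exponent therefore acts as a budget. Steering the measure without exhausting the budget gives absolutely continuous examples, and exhausting it gives singular ones.

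Several earlier ideas enter. The perturbation uses the almost restrictive intervals of Johnson \cite{Joh}. Our treatment of maps without an invariant density follows ideas of Keller \cite{Kel} and of \cite{HK}. Discontinuity of the physical measure at postcritically finite parameters was shown by Thunberg \cite{Thu}. Dobbs and Todd \cite{DT} proved that a limit of stochastic maps with entropies bounded away from zero is stochastic, and our Theorem~\ref{usc} is a quantitative and algorithmic version of this fact. They also found, in a model family, absolutely continuous measures converging to a mixture of a density and an atom, and expected the same for quadratic maps. Proposition~\ref{trap} confirms this, with prescribed weights. The method of turning a perturbation statement into a computable parameter by exhaustive search comes from \cite{BY,RY25}.

Characterizations of a similar kind are known for the conformal radii of Siegel disks \cite{BY}, for the entropies of multidimensional shifts of finite type \cite{HM}, and for the limit measures of cellular automata \cite{HdMS}. Computability of invariant measures in general is studied in \cite{GHR}, and the computational power of kneading sequences in \cite{RY26}. Our result on exponents is also a result on metric entropy. It contrasts with the fact that the topological entropy of $f_a$ is a computable function of $a$ \cite{GHRS}.

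\section{Preliminaries}

\subsection*{Computability of numbers and measures}
We refer to \cite{BY,GHR} for background. A real number is \emph{computable} if an algorithm approximates it with any requested precision. It is
\begin{itemize}
\item \emph{upper computable} if it is the limit of a decreasing computable sequence of rationals;
\item \emph{weakly computable} if it is a difference of two upper computable numbers;
\item \emph{limit computable} if it is the limit of a computable sequence of rationals, or equivalently, if it is computable with an oracle for the Halting Problem.
\end{itemize}
Each of these four classes is strictly larger than the previous one \cite{AWZ}.

We metrize weak convergence of probability measures by the Wasserstein distance $W_1$. A measure on $[0,1]$ is \emph{computable} if the integrals of computable functions can be computed, uniformly in the function. A measure on $\{0,1\}^\N$ is \emph{limit computable} if the masses of cylinders are limit computable, uniformly in the cylinder.

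A function $F$ on a closed interval is \emph{upper computable} if an algorithm lists pairs $(I,q)$, with $I$ a relatively open rational interval and $q\in\Q$, in such a way that $F(a)<q$ if and only if $(I,q)$ is listed for some $I\ni a$. Such a function is upper semicontinuous, and its values at computable points are upper computable.

A compact set is \emph{effectively compact} if its finite covers by rational balls can be listed. This property passes to products, intersections and computable images, and to subsets defined by a computable list of non-strict inequalities between computable functions. An effectively compact singleton is a computable point. If $X$ is an effectively compact set of pairs $(a,y)$ and $G$ is computable, then $a\mapsto\max\{G(a,y):(a,y)\in X\}$ is upper computable. All of these standard facts are uniform in the data.

\subsection*{Logistic maps and the statement of the main result}
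Let $m$ be Lebesgue measure, $c=1/2$ the critical point, and $v_a=a/4$ the critical value. We drop the subscript $a$ when it is clear. Set
$$\nu_a^n(x)=\frac1n\sum_{k=0}^{n-1}\delta_{f_a^kx},$$
and let $\omega_\cO$ denote the invariant probability measure on a cycle $\cO$. The $k$-th symbol of the \emph{itinerary} of $x$ is $0$ if $f^kx<c$, and $1$ otherwise ($k\ge0$). The first $n$ symbols define a partition $\cZ_n$ of $[0,1]$ into intervals on which $f^n$ is monotone. We write $Z_n(x)$ for the element containing $x$.

A parameter is \emph{stochastic} if $f_a$ has an absolutely continuous invariant probability measure. It is \emph{Misiurewicz} if some iterate of $c$ lies on a repelling cycle. Misiurewicz parameters are algebraic numbers, and an algorithm can list them. We use the following classical facts; see \cite{dMvS} where no other reference is given.

\begin{enumerate}
\item[(D1)] A non-repelling cycle attracts $c$ and almost every point. If all cycles are repelling, then the preimages of $c$ are dense, so that the mesh of $\cZ_n$ tends to $0$, and $f$ is ergodic with respect to $m$ \cite{BL}. Hence a physical measure, if it exists, is unique and describes almost every orbit. We denote it by $\mu_a$.
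\item[(D2)] If $a$ is stochastic, then all cycles are repelling, and the absolutely continuous measure is ergodic and physical. Its \emph{Lyapunov exponent} $\lambda(a)=\int\log|Df_a|\,d\mu_a$ equals its entropy and lies in $(0,\log2]$ \cite{BL,Led}. For $a=4$ the exponent is $\log 2$ and the mean is $1/2$.
\item[(D3)] If all cycles are repelling, then $f$ is uniformly exponentially expanding along orbit segments which avoid a given neighborhood of $c$, and almost every orbit enters this neighborhood.
\item[(D4)] If $H$ is an inverse branch of an iterate of $f$ on an open interval $J$, then $|DH|^{-1/2}$ is concave. Hence $\big|D\log|DH|(x)\big|\le 2/\dist(x,\partial J)$.
\item[(D5)] Every parameter for which all cycles are repelling lies in the closure of the Misiurewicz parameters. This is a standard consequence of kneading theory and the density of hyperbolicity \cite{GS,Lyu}. We need it only for part (5) below.
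\end{enumerate}
We set $\lambda(a)=0$ when $a$ is not stochastic. The \emph{mean} of $\mu_a$ is $\int x\,d\mu_a$, and its \emph{itinerary law} is its image in $\{0,1\}^\N$ under the itinerary map.

\begin{mainthm}\leavevmode
\begin{enumerate}
\item The means of $\mu_a$ at computable stochastic parameters are exactly the weakly computable numbers in $(0,3/4)$.
\item The Lyapunov exponents at computable stochastic parameters are exactly the upper computable numbers in $(0,\log2]$.
\item The means of physical measures at computable parameters $a\in(0,4]$ are exactly the limit computable numbers in $[0,3/4)$.
\item The itinerary laws of physical measures at computable parameters $a\in(2,4)$ are exactly the limit computable shift-invariant probability measures which give zero mass to the cylinder $[0^N]$ for some $N$.
\item Let $E\subset\N$ be recursively enumerable, and suppose that all cycles of $f_{a_*}$ are repelling. Then every neighborhood of $a_*$ contains a computable stochastic parameter $a$ such that $\mu_a$ is Turing equivalent to $E$.
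\end{enumerate}
\end{mainthm}

Taking the Halting Problem for $E$ gives the theorems of \cite{RY20,RY25} with an absolutely continuous measure. Part (5) also locates the examples as well as possible. If $f_a$ has a non-repelling cycle, then $\mu_a$ is equidistributed on finitely many roots of $f_a^n(x)-x$, and so is computable relative to $a$. Thus our examples are dense in the set of \emph{all} parameters whose physical measure is not computable relative to the parameter.

\section{Proof of the Main Theorem}

Sections \ref{stage} and \ref{above} establish the restrictions in parts (1)--(4). Section~\ref{induced} prepares the perturbation, which is carried out in Section~\ref{main}. The last two subsections construct the parameters.

\subsection{Setting the stage}\label{stage}
Here and in Section~\ref{above} we assume $a\in[3,4]$ unless stated otherwise. This range contains all stochastic and all Misiurewicz parameters.

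Consider the weakly monotone functions $Q:(0,1)\to[0,1]$ such that, for all $t_1<t_2<t_3<t_4$, the values $Q_i=Q(t_i)$ satisfy
\begin{equation}\label{cr}
|Q_4-Q_1|\,|Q_3-Q_2|\ \ge\ \frac{(t_4-t_1)(t_3-t_2)}{(t_2-t_1)(t_4-t_3)}\,|Q_2-Q_1|\,|Q_4-Q_3|.
\end{equation}
Let $\cK$ be the set of the corresponding measures $Q_*m$. It contains $m$. It serves as a compact substitute for the cones of densities used in \cite{Mis,Kel}. For $Z\in\cZ_n$ with $\kappa(Z)>0$, write $\kappa^Z=f^n_*\kappa(\,\cdot\mid Z)$.

\begin{lem}\label{class}
The set $\cK$ is effectively compact. Every $\kappa\in\cK$ has the following properties.
\begin{enumerate}
\item[(a)] $\kappa^Z\in\cK$ whenever $Z\in\cZ_n$ and $\kappa(Z)>0$.
\item[(b)] If $[\alpha,\beta]$ is the convex hull of the support of $\kappa$, then $\kappa\le\delta^{-2}m$ on $[\alpha+\delta,\beta-\delta]$ for every $\delta>0$. In particular, $\kappa$ is absolutely continuous apart from at most two atoms.
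\end{enumerate}
\end{lem}

\begin{proof}
Replacing $t$ by $1-t$, we may take $Q$ non-decreasing. The non-decreasing functions $\Q\cap(0,1)\to[0,1]$ satisfying \eqref{cr} form an effectively compact subset of the Hilbert cube. Extension by right limits preserves \eqref{cr}. The measure $Q_*m$ is within $1/N$ of the average of the point masses at $Q(\frac{2i-1}{2N})$, $1\le i\le N$. So $\cK$ is a computable image of an effectively compact set.

(a) The set $Q^{-1}(Z)$ is an interval, and affine reparametrization preserves \eqref{cr}. It remains to check that composition with a monotone branch of $f$ preserves it too. If the $Q_i$ lie on one side of $c$ and $d_i=|Q_i-c|$, then $|f(Q_i)-f(Q_j)|=a(d_i+d_j)|Q_i-Q_j|$, and
$$(d_1+d_4)(d_2+d_3)-(d_1+d_2)(d_3+d_4)=(d_1-d_3)(d_2-d_4)\ge0.$$

(b) Suppose that $Q_2,Q_3\in[\alpha+\delta,\beta-\delta]$. Letting $t_1\to0$ and $t_4\to1$ in \eqref{cr} gives $Q_3-Q_2\ge\delta^2(t_3-t_2)$.
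\end{proof}

The next two lemmas are versions of results of \cite{Kel,HK}. We prove them in the form we need. A \emph{critical word} is an initial block of the itinerary of $v_a$.

\begin{lem}\label{pieces}
Suppose that $c$ is not periodic and $a$ is not stochastic. Then for almost every $x$, the first $n$ symbols of the itinerary of $x$ can be cut into $o(n)$ pieces, each of which is a critical word or a single symbol.
\end{lem}

\begin{proof}
Fix $M$. Call $n$ \emph{low} for $x$ if the first $n$ symbols of $x$ do not end with a critical word of length at least $M$. It suffices to show that the low times have density zero for almost every $x$. Indeed, we can then cut from the end, removing one symbol at a low time and a critical word of length at least $M$ at any other time. This gives at most $n/M+o(n)$ pieces.

Write $c_i=f^i(c)$ and fix $L>M$. Choose $\delta>0$ such that, for $1\le i\le M$, every point within $\delta$ of $c_i$ has the same first $L$ symbols as $c_i$. Let $B_n$ be the set of $x$ for which $f^nx$ is at distance at least $\delta$ from both endpoints of $f^n(Z_n(x))$.

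Let $0<x<1$. For all large $n$ the closure of $Z_n(x)$ lies in $(0,1)$, and we consider only such $n$. Each endpoint $z$ of $Z_n(x)$ satisfies $f^{n-i}z=c$ for some $1\le i\le n$. Then $f^nz=c_i$, and the first $n$ symbols of $x$ end with the critical word of length $i-1$. If $n$ is low, then $i\le M$ for both endpoints. If in addition $x\notin B_n$, then one of these critical words continues for $L$ more symbols, so none of the times $n+M,\dots,n+L$ is low. Therefore, among $L$ consecutive times $n$, at most $M$ are low and satisfy $x\notin B_n$.

We claim that
$$\eps_N:=\sup_k\ \sup_{Z\in\cZ_k}\ \frac1N\sum_{n=k+1}^{k+N}m(B_n\mid Z)\longrightarrow0 .$$
Apply Lemma~\ref{class} on each element of $\cZ_n$ inside $Z$, and average. This shows that $f^n$ pushes the restriction of $m(\,\cdot\mid Z)$ to $B_n$ to a measure bounded by $\delta^{-2}m$. If the claim failed, a limit of averages $\frac1N\sum_{n=k+1}^{k+N} f^n_*m(\,\cdot\mid Z)$ would be an invariant measure with a non-zero absolutely continuous part. That part is itself invariant, since $f_*$ preserves absolute continuity. Then $a$ would be stochastic.

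Let $N$ be a multiple of $L$, and let $X_i(x)$ be the proportion of low times in $(iN,(i+1)N]$. It is measurable with respect to $\cZ_{(i+1)N}$. At each $x\in(0,1)$, its conditional expectation given $\cZ_{iN}$ is at most $M/L+\eps_N$ for all large $i$. By the strong law for bounded martingale differences, the upper density of low times is at most $M/L+\eps_N$ almost surely. Let $N\to\infty$, and then $L\to\infty$.
\end{proof}

Write $H_\kappa(\cZ_n)=-\sum_{Z\in\cZ_n}\kappa(Z)\log\kappa(Z)$.

\begin{lem}\label{entropy}
Suppose that $c$ is not periodic.
\begin{enumerate}
\item[(a)] If $\kappa$ is an absolutely continuous probability measure, then $\frac1nH_\kappa(\cZ_n)\to\lambda(a)$.
\item[(b)] If all cycles are repelling, $\lambda(a)=0$, and $\nu_a^n(c)\to\mu$, then $\mu$ is the physical measure of $f_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose first that $a$ is not stochastic, and fix $\eps>0$. By Lemma~\ref{pieces}, a set of $\kappa$-measure $1-o(1)$ is covered by at most $\sum_{i\le\eps n}\binom ni2^i$ elements of $\cZ_n$. The exponential growth rate of this number tends to $0$ with $\eps$, and $\cZ_n$ has at most $2^n$ elements in all. Hence $H_\kappa(\cZ_n)=o(n)$.

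Now let $a$ be stochastic. By (D2), the Shannon--McMillan--Breiman theorem and Lebesgue differentiation, $-\frac1n\log m(Z_n(x))\to\lambda(a)$ for $\mu_a$-almost every $x$. This property is completely invariant outside a countable set, because $m(Z_n(fx))/m(Z_{n+1}(x))\to|Df(x)|$ there. By (D1) it holds $m$-almost everywhere. Differentiating again, we get $-\frac1n\log\kappa(Z_n(x))\to\lambda(a)$ for $\kappa$-almost every $x$. These functions are uniformly integrable, since the $n$-th one exceeds $t$ with probability at most $2^ne^{-nt}$. Integration gives (a).

(b) Take $x$ as in Lemma~\ref{pieces}. The pieces shorter than any fixed bound cover $o(n)$ of the first $n$ times. Along a critical word of length $l$, the empirical measure of the orbit is within $\frac1l\sum_{i\le l}\operatorname{mesh}\cZ_i$ of $\nu_a^l(v_a)$. It therefore tends to $\mu$ uniformly as $l\to\infty$. Hence $\nu_a^n(x)\to\mu$.
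\end{proof}

\subsection{Computing from above}\label{above}
For a continuous function $\psi\ge0$ on $[0,1]$, set
$$\Lambda_\psi(a)=\max\Big\{0,\ \lambda(a)-\int\psi\,d\mu_a\Big\}$$
if $a$ is stochastic, and $\Lambda_\psi(a)=0$ otherwise. Thus $\Lambda_0=\lambda$.

\begin{thm}\label{usc}
For computable $\psi\ge0$, the function $\Lambda_\psi$ is upper computable on $[3,4]$, uniformly in $\psi$.
\end{thm}

\begin{proof}
Let $S_n\psi=\sum_{i<n}\psi\circ f^i$, and put
$$G_n(\kappa)=H_\kappa(\cZ_n)-\int S_n\psi\,d\kappa,\qquad g_n(a)=\sup_{\kappa\in\cK}G_n(\kappa).$$
The chain rule for entropy gives
\begin{equation}\label{chain}
G_{n+k}(\kappa)=G_n(\kappa)+\sum_{Z\in\cZ_n}\kappa(Z)\,G_k(\kappa^Z).
\end{equation}
By Lemma~\ref{class}(a), the sequence $g_n$ is subadditive, so $\lim g_n/n=\inf g_n/n$. We claim that if $c$ is not periodic, then
\begin{equation}\label{formula}
\Lambda_\psi(a)=\max\{0,\ \inf_n g_n(a)/n\}.
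\end{equation}
The inequality $\le$ follows from Lemma~\ref{entropy}(a) with $\kappa=m$.

For the converse, fix $q>\Lambda_\psi(a)$ and $\kappa\in\cK$. Write $\kappa$ as $s\kappa_0$ plus at most two atoms, where $0\le s\le1$ and $\kappa_0$ is an absolutely continuous probability measure. For fixed $n$, the atoms lie in the closures of at most four elements of $\cZ_n$. So, as $\kappa'\to\kappa$, every limit of the vectors $(\kappa'(Z))_{Z\in\cZ_n}$ is a convex combination of $(\kappa_0(Z))_{Z\in\cZ_n}$, with weight $s$, and four point masses. Since $\psi\ge0$, it follows that
$$\limsup_{\kappa'\to\kappa}G_n(\kappa')\le sG_n(\kappa_0)+\log5 .$$
By Lemma~\ref{entropy}(a), the right-hand side is less than $qn$ for large $n$. By compactness of $\cK$, there is $M$ such that every $\kappa\in\cK$ satisfies $G_n(\kappa)<qn$ for some $1\le n\le M$. Now \eqref{chain} gives $g_k\le\max_{1\le n\le M}(qn+g_{k-n})$ for $k\ge M$. By induction $g_k\le qk+O(1)$, which proves \eqref{formula}.

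It remains to make the formula effective. Let $J_0=[0,c]$ and $J_1=[c,1]$. Consider the laws of random pairs $(w,x)\in\{0,1\}^n\times[0,1]$ such that the law of $x$ belongs to $\cK$ and
$$\mathbb E\sum_{i<n}\dist(f_a^ix,J_{w_i})=0.$$
The pairs formed by a parameter and such a law make up an effectively compact set. Let $\bar g_n(a)$ be the maximum of $H(w)-\mathbb E\,S_n\psi(x)$ over these laws, where $H$ is Shannon entropy. Then $\bar g_n$ is upper computable, uniformly in $n$ and $\psi$, and $\bar g_n\ge g_n$.

If $c$ is not periodic, then $Z_n(x)$ determines $w$ up to three possibilities: its own word, and one more for each of its endpoints. So $\bar g_n\le g_n+\log3$. Hence the upper computable function $\max\{0,\inf_n\bar g_n/n\}$ equals $\Lambda_\psi$ unless $c$ is periodic, and it is at least $\Lambda_\psi$ everywhere. The exceptional parameters have an attracting cycle. The set of parameters with an attracting cycle is the union of a computable list of open intervals $I$, and $\Lambda_\psi$ vanishes on it. We finish by also listing $(I,q)$ for these $I$ and all rational $q>0$.
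\end{proof}

\begin{cor}\label{necessary}
Let $a$ be a computable stochastic parameter. Then $\lambda(a)$ is upper computable, $\int\varphi\,d\mu_a$ is weakly computable for every computable $\varphi:[0,1]\to[0,1]$, and $\mu_a$ is computable relative to $\lambda(a)$.
\end{cor}

\begin{proof}
Fix a rational $0<\eps<\lambda(a)$. Then $\eps\int\varphi\,d\mu_a=\Lambda_0(a)-\Lambda_{\eps\varphi}(a)$, and both terms on the right are upper computable. Given $\lambda(a)=\Lambda_0(a)$, this identity approximates $\int\varphi\,d\mu_a$ from below. Applied to $1-\varphi$, it approximates the same integral from above.
\end{proof}

\begin{proof}[Proof of the restrictions in parts (1)--(4)]
Let $a\in(0,4]$ be computable, and suppose that $\mu_a$ exists. By invariance and Jensen's inequality, its mean $y$ satisfies $y\le ay(1-y)$. So $y=0$ or $y\le1-1/a$. Since $y=1/2$ for $a=4$, we always have $y<3/4$. In the stochastic case also $y>0$. With (D2) and Corollary~\ref{necessary}, this gives the restrictions in (1) and (2). The restriction in (3) follows from $\mu_a=\lim\frac1n\sum_{k<n}f^k_*m$.

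Let $2<a<4$. If $c$ is periodic, the itinerary law is periodic, and so computable. Otherwise $\mu_a$ has no atoms at the preimages of $c$, since atoms of an invariant measure are periodic. Then $\mu_a(Z)=\lim\frac1n\sum_{k<n}m(f^{-k}Z)$ for every set $Z$ defined by a finite word, and the terms are uniformly computable. So the law is limit computable. Finally, $f(x)\ge ax/2$ on $[0,c]$. Hence every orbit in $(0,1)$ eventually stays in $[f(v_a),v_a]$, and no itinerary in this interval starts with $0^N$ once $(a/2)^Nf(v_a)>1$.
\end{proof}

\subsection{Misiurewicz maps and induced maps}\label{induced}
For a Misiurewicz parameter $a$, let $P_a=\{f_a^n(c):n\ge1\}$, and let $Y_a$ be the component of $(0,1)\setminus P_a$ containing $c$. A point \emph{lands regularly} on a cycle if its orbit meets the cycle and avoids $c$. A cycle is \emph{accessible} if the points which land regularly on it are dense in $[0,1]$.

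\begin{lem}\label{access}
A cycle of a Misiurewicz map is accessible if and only if some point of $Y_a$ lands regularly on it. There are infinitely many accessible cycles.
\end{lem}

\begin{proof}
In the middle third of a given interval, take a preimage $x$ of $c$ of high order $n$. Then $Z_n(x)$ lies inside the interval. Its image under $f^n$ contains $c$ and has endpoints in $P_a$, so it contains $Y_a$. Thus every interval has a subinterval which an iterate maps diffeomorphically onto $Y_a$. This proves the first claim. It also shows that periodic points are dense in $Y_a$, which proves the second.
\end{proof}

In particular, accessibility can be confirmed by a finite search. For $a=4$, every cycle other than $\{0\}$ is accessible.

\begin{lem}\label{tail}
Given a Misiurewicz parameter $a$ and a rational open interval $U'\ni c$, one can compute $C$ and $\gamma<1$ such that, for all $b$ near $a$ and all $t$,
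$$m\{x:\ f_b^ix\notin U'\text{ for }1\le i\le t\}\le C\gamma^t .$$
\end{lem}

\begin{proof}
Take a rational piecewise linear function $0\le\chi\le1$ which vanishes near $c$ and equals $1$ off $U'$. Consider the positive operator
$$\cL_b\phi(x)=\sum_{f_by=x}\frac{\chi(y)\phi(y)}{|Df_b(y)|}$$
on $C[0,1]$. By the expansion in (D3), the inverse branches contributing to $\cL_a^t1(x)$ extend with bounded distortion to a neighborhood of $x$ of fixed size, and the corresponding orbit segments avoid a fixed neighborhood of $c$. So $\cL_a^t1(x)$ is at most a constant times the measure of the set of points which avoid that neighborhood for $t$ steps. By (D3), $\|\cL_a^t\|=\|\cL_a^t1\|_\infty\to0$.

Search for $t_0$ with $\|\cL_a^{t_0}1\|_\infty<1/2$. This inequality persists for $b$ near $a$, and gives a computable exponential bound on $\int\cL_b^t1\,dm=\int\prod_{i<t}\chi\circ f_b^i\,dm$. To conclude, use
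\begin{equation}\label{sqrt}
m(f_b^{-1}E)\le2\,m(E)^{1/2},
\end{equation}
which holds for every Borel set $E$.
\end{proof}

The next lemma is the usual inducing argument.

\begin{lem}\label{inducing}
Let $b$ be a Misiurewicz parameter, $\hat U=(c-d,c+d)\subset(0,1)$, and $K=4/d$. Let $U\subset(c-d/2,c+d/2)$ be an open interval with $P_b\cap\hat U\subset\overline U$. Suppose that $T=f_b^\tau$ is defined on disjoint open intervals $J$ which fill $U$ up to a null set. Suppose that $\tau\ge1$ is integrable and constant on each $J$, and that $f_b^\tau:\overline J\to\overline U$ is a diffeomorphism. Then exactly one probability density $\sigma$ on $U$ has a $K$-Lipschitz logarithm and satisfies
\begin{equation}\label{super}
\sigma\ge\sum_H|DH|\cdot\sigma\circ H,
\end{equation}
where $H$ runs over the inverse branches of $T$. The parameter $b$ is stochastic, and with $\bar\tau=\int\tau\sigma\,dm$,
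\begin{equation}\label{spread}
\int\varphi\,d\mu_b=\frac1{\bar\tau}\int_U\Big(\sum_{i<\tau}\varphi\circ f_b^i\Big)\sigma\,dm,\qquad
\lambda(b)=\frac1{\bar\tau}\int_U\log|DT|\,\sigma\,dm .
\end{equation}
Moreover, $-K\le\log|DT|\le\tau\log4$.
\end{lem}

\begin{proof}
Extend a branch of $T^k$ to a maximal interval of monotonicity of the corresponding iterate of $f_b$. The image contains $\overline U$ in its interior and has endpoints in $P_b\cup\{0\}$. So it contains $\hat U$. By (D4), $\log|DH|$ is $K$-Lipschitz on $U$ for every inverse branch $H$ of every $T^k$. This gives the lower bound on $|DT|$; the upper bound is clear.

It follows that the densities of $T_*^km(\,\cdot\mid U)$ have $K$-Lipschitz logarithms, and a limit of their averages is an invariant density $\sigma$. The map $T$ is ergodic, since its iterates have full branches with bounded distortion and shrinking domains. Integration shows that any density satisfying \eqref{super} is invariant, so $\sigma$ is unique. The first formula in \eqref{spread} defines an absolutely continuous $f_b$-invariant probability measure. Applying it to $\log|Df_b|$ gives the second.
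\end{proof}

We now fix a Misiurewicz parameter $a$, an accessible cycle $\cO$, and a point $o\in\cO$. Let $\Pi$ be the cycle on which $c$ lands, and let $\pi\in\Pi$. We view $f_a$ as a map of $\R$ and choose six local inverse branches of its iterates. These branches and cycles continue analytically to parameters $b$ near $a$, which we indicate by a subscript.

\begin{itemize}
\item On a small interval $D_\pi\ni\pi$, take a branch $A$ with $A(\pi)=v_a$, and an increasing contraction $\Phi:D_\pi\to D_\pi$ fixing $\pi$. The analytic function $\Delta(b)=v_b-A_b(\pi_b)$ is not identically zero, since the polynomials $b\mapsto f_b^n(c)$ have distinct degrees. So it has a constant sign immediately to the left of $a$.
\item On a small interval $D_o\ni o$, take a contraction $\Psi:D_o\to D_o$ fixing $o$, and branches $B,B':D_o\to D_\pi$. We require that $v_a-AB(o)$ has the sign opposite to that of $\Delta$, and that $AB'(o)<v_a$. Accessibility allows this. If $a<4$, then $\pi\in(0,1)$ and both sides of $\pi$ are available. If $a=4$, then $\Delta(b)=b/4-1<0$, and both conditions ask for a point to the right of $\pi=0$.
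\item On a small interval $\hat U=(c-d,c+d)$, take a branch $\Gamma:\hat U\to D_o$. It exists by (D1).
\end{itemize}

For a branch $H$ of $f^{-k}$, call the images of $f^i\circ H$, $0\le i<k$, its \emph{intermediate images}. We choose $D_\pi$, $D_o$ and $\hat U$, in this order, so small that all the inclusions above are compact and all the intermediate images of the six branches are at a positive distance from $\hat U$. This persists for $b$ near $a$. In particular, $P_a\cap\hat U=\emptyset$. Put $K=4/d$ and
$$U_b=\{x:\ f_b(x)>A_b\Phi_b^kB'_b(o_b)\}=(c-u_b,c+u_b),$$
where $k$ is fixed and so large that $0<Ku_a<1/10$. The endpoints of $U_b$ never return to $\hat U$, and they land on $\cO_b$ after a fixed number of steps.

Let $F_b=f_b^R$ be the first return map to $U_b$. Since $\partial U_b$ never returns, $R$ is constant on each component $J$ of the domain of $F_b$, and $f_b^R(\partial J)\subset\partial U_b$. If $c\notin\overline J$, then $f_b^R:\overline J\to\overline U_b$ is a diffeomorphism. For $b=a$ this holds for all $J$, since $P_a\cap\hat U=\emptyset$. So by Lemma~\ref{tail}, Lemma~\ref{inducing} applies to $F_a$.

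\begin{cor}\label{misiurewicz}
Every Misiurewicz parameter $a$ is stochastic, and $\mu_a$ and $\lambda(a)$ can be computed from a description of $a$ as an algebraic number.
\end{cor}

\begin{proof}
Search for a rational $d$ and an interval $U\subset(c-d/2,c+d/2)$, symmetric about $c$ and with eventually periodic endpoints, such that neither $c$ nor $\partial U$ ever returns to $(c-d,c+d)$. We have just seen that they exist, and that Lemma~\ref{inducing} applies to the first return map. Its branches can be listed. The probability densities with $K$-Lipschitz logarithm form an effectively compact set. The inequalities \eqref{super} for finite subsums cut out the single point $\sigma$, which is therefore computable. Lemma~\ref{tail} gives computable bounds for the tails of all the integrals in \eqref{spread}.
\end{proof}

\subsection{Main construction}\label{main}

\begin{prop}\label{trap}
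Let $a$ be a Misiurewicz parameter whose critical point lands on the cycle $\Pi$. Let $\cO$ be an accessible cycle, and let $0<\theta<1$. Then there are Misiurewicz parameters $b_n\to a$ such that:
\begin{enumerate}
\item[(i)] $\mu_{b_n}\to\theta\mu_a+(1-\theta)\omega_\cO$ and $\lambda(b_n)\to\theta\lambda(a)$;
\item[(ii)] each accessible cycle of $f_a$ continues to an accessible cycle of $f_{b_n}$ for large $n$;
\item[(iii)] the critical point of $f_{b_n}$ lands on the continuation of $\cO$, and
$$\limsup_{n\to\infty}\ \sup_{t\ge1}\ W_1\big(\nu^t_{b_n}(c),\nu_a^t(c)\big)\le W_1(\omega_\Pi,\omega_\cO).$$
\end{enumerate}
\end{prop}

We create a tiny interval around $c$ whose orbit follows $\cO$ most of the time, and whose return map is just past a saddle-node bifurcation. Orbits rarely enter it, but then stay for a long time. The length of the stay is tuned to produce the weight $1-\theta$.

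\begin{proof}
We use the objects chosen in Section~\ref{induced}. Let $\sigma$ and $\bar\tau$ be given by Lemma~\ref{inducing} for $F_a$, and define $s>0$ by
$$\bar\tau+\sigma(c)\,s=\bar\tau/\theta .$$
Below, $n$ is large, and $C$ and $\gamma<1$ denote constants independent of $n$.

\medskip\noindent\textbf{Step 1: the parameters.}
For $N\ge n^2$, consider the branch
$$h_b=A_b\,\Phi_b^n\,B_b\,\Psi_b^N\,\Gamma_b$$
on $\hat U$. It inverts an iterate $f_b^{p-1}$, and its intermediate images avoid $\hat U$. Put $\ell(b)=|Dh_b(c)|/b$. Since $\Phi_b$ and $\Psi_b$ are uniform contractions, the partial compositions have bounded derivatives in $b$, and
\begin{equation}\label{ell}
4^{-p}\le\ell\le C\gamma^p,\qquad|\partial_b\log\ell|\le Cp .
\end{equation}
On $\hat U$ we use the coordinate $X=\pm(x-c)$, with the sign for which $h_b$ is decreasing.

The analytic functions $\Delta_n(b)=v_b-A_b\Phi_b^nB_b(o_b)$ converge to $\Delta$. The sign of $\Delta_n(a)$ is opposite to the sign of $\Delta$ on the left of $a$. Hence there are $a'_n<a$ with $a_n'\to a$ and $\Delta_n(a_n')\Delta_n(a)<0$.

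Fix $n$ and let $N$ grow. The interval $h_b(\overline U_b)$ lies within $C\gamma^N$ of $v_b-\Delta_n(b)$. So $v_b$ passes from one side of it to the other as $b$ runs through $[a_n',a]$. There is thus a closed interval $I\subset[a_n',a]$ on which $\xi(b)=h_b^{-1}(v_b)$ lies in $[0,u_b]$, with $\xi=0$ at one endpoint and $\xi=u_b$ at the other. On $I$ we have $|\Delta_n|\le C\gamma^N$. Since $\Delta_n$ is analytic and not identically zero, $|I|$ is exponentially small in $N$. By \eqref{ell}, we can fix $N=N(n)\ge n^2$ such that $\max_I\ell\le(1+1/n)\min_I\ell$. Set $j=\lfloor s/(p\max_I\ell)\rfloor$. As $n\to\infty$,
\begin{equation}\label{j}
pj\ell\to s\ \text{ uniformly on }I,\qquad j/p\to\infty .
\end{equation}

For $b\in I$, write $u=u_b$ and define $w\ge0$ by $bw^2=v_b-h_b(u)$. By (D4), $w^2$ is comparable to $(u-\xi)\ell$. In particular $w\to0$. On $[-w,w]$, the iterate $g=f_b^p$ is given by
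$$g(X)=h_b^{-1}(v_b-bX^2).$$
It is even, and it increases on $[0,w]$ from $\xi$ to $u$. Put $\tilde g(X)=g(\min\{X,w\})$ for $X\ge0$. The continuous function $b\mapsto\tilde g^j(0)-w$ is negative where $\xi=0$ and positive where $\xi=u$. Let $b=b_n$ be one of its zeros. Since $\tilde g$ is non-decreasing and $w<u$, the points $x_i=g^i(0)$ satisfy
$$0=x_0<x_1<\dots<x_j=w<x_{j+1}=u .$$
So the critical point lands on $\partial U_b$, and then on $\cO_b$. Thus $b$ is Misiurewicz, and $P_b\cap\hat U=\{x_1,\dots,x_{j+1}\}\subset\overline U_b$. Since $\xi=x_1\le w\to0$, the number $w^2$ is comparable to $\ell$. Hence $pw\to0$ and $w/\ell\to\infty$.

\medskip\noindent\textbf{Step 2: the central branch.}
Let $\eta(X)=\log|Dh_b(0)/Dh_b(X)|$. By (D4), $|\eta'|\le K$ and $|\eta|\le1/10$ on $\overline U_b$. We have
\begin{equation}\label{dg}
g'(X)=\frac{2X}{\ell}\,e^{\eta(g(X))},\qquad
g''(X)=\frac2\ell\,e^{\eta(g(X))}\big(1+Xg'(X)\,\eta'(g(X))\big).
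\end{equation}
Integrating the first formula gives $X^2/\ell\le e^{1/10}u$. Then $|Xg'\eta'|\le2e^{1/5}Ku<1$, so $g$ is convex.

Put $y_i=x_i/\ell$. On $[0,x_{j-1}]$ we have $0\le g\le w$. So \eqref{dg} gives
$$y_{i+1}=y_1+(1+o(1))\,y_i^2,\qquad 0\le i<j,$$
uniformly in $i$. Since $y_j\to\infty$, the sequence leaves $[0,1/2]$, which forces $y_1\ge1/4-o(1)$. Therefore, for $i<j$,
$$y_{i+1}-y_i\ge(y_i-\tfrac12)^2-o(1)\ \text{ if }y_i\le3,\qquad y_{i+1}\ge2y_i\ \text{ if }y_i\ge3 .$$
The sequence is increasing. So for each $\delta>0$, only boundedly many terms satisfy $y_i\le3$ and $|y_i-1/2|>\delta$. Since $y_j\le4^p$, only $O(p)$ terms exceed $3$, and the corresponding $x_i$ with $i\le j$ sum to at most $2w$. With \eqref{j}, we obtain
\begin{equation}\label{sum}
2p\sum_{i=1}^jx_i=(1+o(1))\,pj\ell+O(pw)\longrightarrow s,\qquad x_{j-1}\le w/2 .
\end{equation}

\medskip\noindent\textbf{Step 3: the induced map.}
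The interval $V=(-w,w)$ is the component of the domain of $F_b$ which contains the critical point. Define $e=0$ off $V$, and $e(X)=j+1-i$ for $x_{i-1}<|X|<x_i$, $1\le i\le j$. Then $g^e$ maps each of these $2j$ intervals diffeomorphically onto $(w,u)$. Set
$$T_n=F_b\circ g^e=f_b^{\tau_n},\qquad\tau_n=pe+r_n,\qquad r_n=R\circ g^e .$$

No component $J\subset(w,u)$ of the domain of $F_b$ has $w$ as an endpoint. Indeed, the orbit of $w$ meets $\partial U_b$ only at time $p$, and $f_b^p$ sends the points just beyond $w$ out of $U_b$. So the critical point is not in the closure of any branch domain of $T_n$, and each of these closures is mapped diffeomorphically onto $\overline U_b$.

Next we bound the tail of $r_n$. For $2\le i\le j$, the map $g^{j+1-i}$ is increasing and convex on $[0,x_i]$. So on $(x_{i-1},x_i)$,
$$Dg^{e}\ge\frac{x_j-x_{j-1}}{x_{i-1}-x_{i-2}}\ge\frac{w}{2(x_{i-1}-x_{i-2})}.$$
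Summing over $i$, we see that the $g^e$-preimage in $(x_1,w)$ of a set $E\subset(w,u)$ has measure at most $2m(E)$. The preimage in $(0,x_1)$ is obtained by one more pullback under $g=h_b^{-1}\circ f_b$. By \eqref{sqrt}, it has measure at most $Cm(E)^{1/2}$. The left half of $V$ is symmetric. Taking $E=\{R>t\}\cap(w,u)$ and using Lemma~\ref{tail}, we obtain
\begin{equation}\label{ui}
m\{r_n>t\}\le C\gamma^t .
\end{equation}
Thus Lemma~\ref{inducing} applies to $T_n$, with the same $K$ for all $n$. Let $\sigma_n$ and $\bar\tau_n$ be the resulting density and mean inducing time.

\medskip\noindent\textbf{Step 4: the limit.}
Let $x$ lie in the domain of $F_a$. Then $x\ne c$, and the orbit of $x$ avoids $\overline U_a$ until it returns. So for large $n$, we have $e=0$ on a fixed neighborhood of $x$, and $r_n$ equals the return time of $F_a$ there. The densities $\sigma_n$ are uniformly bounded and equicontinuous. By the preceding remark, each of their limits satisfies \eqref{super} for every finite set of branches of $F_a$. By uniqueness, $\sigma_n\to\sigma$ locally uniformly on $U_a$.

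Let $\varphi$ be continuous. By \eqref{ui}, the functions $r_n$ are uniformly integrable, and so
$$\int\Big(\sum_{pe\le i<\tau_n}\varphi\circ f_b^i\Big)\sigma_n\,dm\longrightarrow\bar\tau\int\varphi\,d\mu_a .$$
Since $N\ge n^2$, all but $o(p)$ of the first $p$ iterates of a point of $V$ belong to the block $\Psi_b^N$. Hence $\nu_b^p(x)\to\omega_\cO$ uniformly for $x\in V$. Summation by parts gives $\int e\,dm=2\sum_{i=1}^jx_i$. By \eqref{sum},
$$\int\Big(\sum_{i<pe}\varphi\circ f_b^i\Big)\sigma_n\,dm\longrightarrow\sigma(c)\,s\int\varphi\,d\omega_\cO .$$
Taking $\varphi=1$ gives $\bar\tau_n\to\bar\tau/\theta$. Then \eqref{spread} gives $\mu_{b_n}\to\theta\mu_a+(1-\theta)\omega_\cO$.

Since $\log|DT_n|\ge-K$, Fatou's lemma and \eqref{spread} give $\liminf\lambda(b_n)\ge\theta\lambda(a)$. For the opposite bound, let $\psi$ be the multiple of $\dist(\cdot,\cO)$ with $\int\psi\,d\mu_a=\lambda(a)$. It is computable by Corollary~\ref{misiurewicz}, and $\Lambda_\psi(a)=0$. By Theorem~\ref{usc}, $\Lambda_\psi(b_n)\to0$. Hence
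$$\limsup\lambda(b_n)\le\lim\int\psi\,d\mu_{b_n}=\theta\lambda(a).$$
This proves (i).

Given an accessible cycle of $f_a$, some point of $U_a$ lands regularly on it, and this persists for $b$ near $a$. For $b=b_n$, the interval $Y_b\cap U_b$ contains a branch domain of an iterate of $T_n$, since these domains have full measure and their lengths tend to $0$ as the iterate grows. So $Y_b$ contains a point which lands regularly on the continued cycle. Lemma~\ref{access} gives (ii).

Finally, the critical orbit of $f_{b_n}$ consists of stretches along $\Pi_b$ and along $\cO_b$, whose lengths tend to infinity with $n$, joined by passages of bounded length. If $t_n\to\infty$, then every limit of $\nu_{b_n}^{t_n}(c)$ is a convex combination of $\omega_\Pi$ and $\omega_\cO$, while $\nu_a^{t_n}(c)\to\omega_\Pi$. For fixed $t$ we have $\nu^t_{b_n}(c)\to\nu_a^t(c)$. This proves (iii).
\end{proof}

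\subsection{Constructing non-computable absolutely continuous measures}
All of our parameters come from one scheme. Fix a computable $\varphi:[0,1]\to[0,1]$. We compute Misiurewicz parameters $a_k$ and nested closed rational intervals $I_k\subset[3,4]$, with $|I_k|\le2^{-k}$, such that $a_k$ lies in the interior of $I_k$ relative to $[3,4]$ and
\begin{equation}\label{scheme}
\Lambda_\psi<\Lambda_\psi(a_k)+2^{-k}\ \text{ on }I_k,\qquad\psi\in\{0\}\cup\{\varphi/i:1\le i\le k\}.
\end{equation}
Once $a_k$ is known, such an $I_k$ can be computed by Theorem~\ref{usc} and Corollary~\ref{misiurewicz}. To find $a_{k+1}$, we test all Misiurewicz parameters in the interior of $I_k$ in parallel. Each requirement we impose on $a_{k+1}$ can be confirmed in finite time when it holds, and Proposition~\ref{trap} will guarantee that some parameter meets them all. So the search halts.

\begin{lem}\label{limit}
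The parameter $a=\lim a_k$ is computable, and $\lambda(a)=\lim\lambda(a_k)$. If this limit is positive, then $a$ is stochastic and $\int\varphi\,d\mu_a=\lim\int\varphi\,d\mu_{a_k}$.
\end{lem}

\begin{proof}
Computability follows from $a\in I_k$. By \eqref{scheme} and upper semicontinuity, $\Lambda_\psi(a)=\lim\Lambda_\psi(a_k)$ for $\psi=0$ and for each $\psi=\varphi/i$. For the last claim, take $i$ with $1/i<\lambda(a)$ and subtract.
\end{proof}

\begin{proof}[Proof of part (2)]
The value $\log2$ occurs at $a=4$. Let $h\in(0,\log2)$ be upper computable. Take a computable sequence of rationals $\log2>h_0>h_1>\cdots$ converging to $h$, and start with $a_0=4$. Given $a_k$ with $\lambda(a_k)>h_k$, require that
$$h_{k+1}<\lambda(a_{k+1})<h_k .$$
This is possible by Lemma~\ref{access} and Proposition~\ref{trap}(i). By Lemma~\ref{limit}, $\lambda(a)=h$.
\end{proof}

\begin{prop}\label{steer}
Let $a_0$ be a Misiurewicz parameter with accessible cycles $\cO^-$ and $\cO^+$. Let $\varphi:[0,1]\to[0,1]$ be computable, and let $y$ be weakly computable, with
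$$\int\varphi\,d\omega_{\cO^-}<y<\int\varphi\,d\omega_{\cO^+}.$$
Then every neighborhood of $a_0$ contains a computable stochastic parameter $a$ with $\int\varphi\,d\mu_a=y$. If $y$ is upper computable, then $\mu_a$ can be made Turing equivalent to $y$.
\end{prop}

\begin{proof}
Take a computable sequence of rationals $y_k\to y$ with $\sum|y_{k+1}-y_k|<\infty$. Take it decreasing if $y$ is upper computable. Let $\beta^\pm(b)$ be the average of $\varphi$ over $\cO_b^\pm$. Choose $I_0$ small and discard finitely many $y_k$, so that for some rational $\delta>0$,
$$\beta^-(b)+\delta<y_k<\beta^+(b)-\delta\qquad\text{for all $k$ and all }b\in I_0 .$$
Write $\alpha_k=\int\varphi\,d\mu_{a_k}$. We require that both cycles remain accessible at $a_{k+1}$, and that
\begin{equation}\label{budget}
|\alpha_{k+1}-y_{k+1}|<2^{-k},\qquad
\Big|\log\frac{\lambda(a_{k+1})}{\lambda(a_k)}\Big|<\frac{|y_{k+1}-\alpha_k|}{\delta}+2^{-k}.
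\end{equation}
To see that this is possible, suppose that $y_{k+1}>\alpha_k$. Define $\theta\in(0,1)$ by $\theta\alpha_k+(1-\theta)\beta^+(a_k)=y_{k+1}$. Then
$$\frac1\theta=1+\frac{y_{k+1}-\alpha_k}{\beta^+(a_k)-y_{k+1}}\le1+\frac{y_{k+1}-\alpha_k}{\delta},$$
and we apply Proposition~\ref{trap} with the cycle $\cO^+_{a_k}$. If $y_{k+1}<\alpha_k$, use $\cO^-_{a_k}$ in the same way. If $y_{k+1}=\alpha_k$, take $\theta$ close to $1$. The search itself does not need to know which case occurs.

The right-hand sides of \eqref{budget} are summable. So $\lim\lambda(a_k)>0$, and Lemma~\ref{limit} gives the first claim. If $y_k$ is decreasing, then \eqref{budget} also gives
$$|\log\lambda(a)-\log\lambda(a_k)|\le(y_k-y)/\delta+O(2^{-k}).$$
So $y$ computes $\lambda(a)$, and hence $\mu_a$ by Corollary~\ref{necessary}. Conversely, $\mu_a$ computes $y=\int\varphi\,d\mu_a$.
\end{proof}

\begin{proof}[Proof of parts (1) and (5)]
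For (1), take $a_0=4$, $\varphi(x)=x$ and $\cO^+=\{3/4\}$. Let $\cO^-$ be the cycle with itinerary $(0^l1)^\infty$. Since $f_4(x)\ge2x$ on $[0,c]$, its mean is at most $2/(l+1)$. For large $l$, Proposition~\ref{steer} therefore applies to any given weakly computable $y\in(0,3/4)$.

For (5), use (D5) to pick a Misiurewicz parameter $a_0$ near $a_*$. By Lemma~\ref{access}, it has two distinct accessible cycles. Take a computable $\varphi$ which equals $0$ on one of them and $1$ on the other. The number $y=\frac12-\sum_{n\in E}4^{-n-1}$ lies in $(0,1)$, is upper computable, and is Turing equivalent to $E$. Apply Proposition~\ref{steer}.
\end{proof}

\subsection{Constructing general physical measures}
Let $\Sigma_N\subset\{0,1\}^\N$ be the mixing subshift of finite type which omits the word $0^N$. Periodic measures are dense among its invariant measures \cite{Sig}. For $f_4$, it codes a compact invariant set which avoids $c$. This set is hyperbolic by (D3), so it persists. That is, for $b$ in a small interval $I_0$ with right endpoint $4$, there are embeddings $\zeta_b:\Sigma_N\to[0,1]\setminus\{c\}$ which conjugate the shift to $f_b$. They are jointly continuous in $b$ and $z\in\Sigma_N$, and $\zeta_b(z)$ has itinerary $z$.

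Call a Misiurewicz parameter $b\in I_0$ \emph{good} if the fixed point $\zeta_b(1^\infty)$ is accessible. The parameter $4$ is good. At a good parameter, every cycle in $\zeta_b(\Sigma_N)$ is accessible. Indeed, every interval has a subinterval which is mapped diffeomorphically onto a neighborhood of the fixed point, and for any $z\in\Sigma_N$ this neighborhood contains $\zeta_b(1^lz)$ for large $l$.

\begin{proof}[Proof of part (4)]
Let $\rho$ be a limit computable invariant probability measure with $\rho[0^N]=0$. It is carried by $\Sigma_N$. There is a computable sequence of periodic measures $\rho_k$ on $\Sigma_N$ converging to $\rho$. To obtain it, choose among the orbits of period at most $k$ one which minimizes, up to $2^{-k}$, the distance to the $k$-th approximation of $\rho$.

Run the scheme with $a_0=4$ and $\varphi=0$. Let $\omega_k$ be the measure on the cycle on which the critical point of $f_{a_k}$ lands. Since the critical orbit is finite, we can compute integers $t_k>t_{k-1}$ such that
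$$W_1(\nu_{a_k}^t(c),\omega_k)<2^{-k}\qquad\text{for all }t\ge t_k .$$
We choose $I_k$ so small that, in addition, for every $b\in I_k$ all cycles of period at most $k$ are repelling, and
$$W_1(\nu_b^t(c),\nu_{a_k}^t(c))<2^{-k}\qquad\text{for all }t\le t_k .$$
Put $\eps_k=W_1\big(\omega_k,(\zeta_{a_k})_*\rho_{k+1}\big)+2^{-k}$. We require that $a_{k+1}$ is good, that its critical point lands on the cycle coded by $\rho_{k+1}$, and that
$$\lambda(a_{k+1})<2^{-k},\qquad\sup_{t\ge1}W_1\big(\nu^t_{a_{k+1}}(c),\nu^t_{a_k}(c)\big)<\eps_k .$$
The supremum is computable, since both sequences converge at known rates. Proposition~\ref{trap} with a small $\theta$ shows that such a parameter exists.

The limit $a$ is computable, all cycles of $f_a$ are repelling, and $\lambda(a)=0$ by Lemma~\ref{limit}. In particular $a<4$. Let $\mu=(\zeta_a)_*\rho$. By joint continuity, $\omega_k\to\mu$ and $\eps_k\to0$. For $t_k\le t\le t_{k+1}$, compare $\nu_a^t(c)$ with $\nu_{a_{k+1}}^t(c)$, and then with $\nu_{a_k}^t(c)$. This gives
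$$W_1(\nu_a^t(c),\omega_k)<2^{-k-1}+\eps_k+2^{-k}.$$
Hence $\nu_a^t(c)\to\mu$. By Lemma~\ref{entropy}(b), $\mu$ is the physical measure of $f_a$. Its itinerary law is $\rho$.
\end{proof}

\begin{proof}[Proof of part (3)]
The value $0$ occurs at $a=1$. Let $y\in(0,3/4)$ be the limit of a computable sequence of rationals $y_k$. As in the proof of (1), we can choose $N$, periodic measures $\rho^\pm$ on $\Sigma_N$, and $I_0$, so that the means $\beta^\pm(b)$ of $(\zeta_b)_*\rho^\pm$ satisfy $\beta^-(b)<y_k<\beta^+(b)$ for all $b\in I_0$, after discarding finitely many $y_k$.

Run the construction of part (4), but choose $\rho_{k+1}$ only when $a_k$ is known. Define $s_k$ by $s_k\beta^+(a_k)+(1-s_k)\beta^-(a_k)=y_k$, and search for a periodic measure $\rho_{k+1}$ on $\Sigma_N$ within $2^{-k}$ of $s_k\rho^++(1-s_k)\rho^-$. Since $a_k$ and $y_k$ converge, so do $s_k$ and $\rho_k$. The same argument shows that $(\zeta_a)_*\lim\rho_k$ is the physical measure of $f_a$, and its mean is $y$.
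\end{proof}

\section{Conclusion}

For a computable logistic map, the existence of a physical measure guarantees only that its mean is a limit of computable approximations. Part (4) shows that this is all one can say even for a measure carried by a fixed point and a cycle of period two, since the weight of the fixed point can be any limit computable number in $[0,1]$. An invariant density guarantees exactly one thing more: the approximations can be chosen to have finite total variation. It does not provide a rule for stopping the simulation. By Corollary~\ref{necessary}, the missing information is contained in a single real number, the Lyapunov exponent.

Our parameters are found by exhaustive search, and we obtain no useful bound on the time needed to compute them. We do not know whether they can be made computable in polynomial time, or whether an algebraic parameter can have non-computable statistics. We also leave open the Hausdorff dimension of the set of parameters whose physical measure is not computable relative to the parameter.

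\end{document}
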